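\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

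\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tate-Shafarevich groups of tori]{On Tate-Shafarevich groups of tori over curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over a number field. We show that there is a torus over $K$ with infinitely many torsors which are trivial at every closed point of the curve. This answers the finiteness question of Harari and Szamuely in the negative. We also determine the regular Galois extensions of $K$ which split such a torus: they are exactly those whose group has a Sylow subgroup that is neither cyclic nor dihedral. Lastly, we prove finiteness for all tori when the number field is replaced by a finitely generated field of positive transcendence degree over $\mathbb{Q}$.
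\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the local-global principle for torsors over the function field of a curve, with respect to the closed points of the curve.

Let $k$ be a field which is finitely generated over $\QQ$. Let $C$ be a smooth projective geometrically connected curve over $k$ and set $K:=k(C)$. For a closed point $c \in C$, we write $K_c$ for the completion of $K$ at $c$. For a commutative algebraic group $T$ over $K$ and a non-empty open subset $U\subset C$, we set
$$\sha_U^i(T):=\ker\left(H^i(K,T)\to \prod_{c\in U}H^i(K_c,T)\right),$$
where $c$ runs over the closed points. Note that $\sha^i_C(T)\subset \sha^i_U(T)$.

The group $\sha^1_U(T)$ was studied by Sa\"idi and Tamagawa \cite{ST} for abelian varieties, and by Harari and Szamuely \cite{HS} in general. The basic problem is the following.

\begin{question}[see \cite{HS}]\label{question}
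Is $\sha_U^1(T)$ finite?
\end{question}

Harari and Szamuely gave a positive answer when $T$ comes from a group over $k$, provided that $k$ is a number field or the curve has a $k$-rational point. The case of non-constant tori was left open. They observed that, for such a torus, the kernel of specialization at each single closed point can be infinite (see \cite[Ex.~4.6]{HS}). In another direction, A.~Rapinchuk and I.~Rapinchuk \cite{RR} proved finiteness for every torus if one imposes local triviality at all prime divisors of a model of $K$ of finite type over $\ZZ$, including those which lie over primes of $k$.

We settle Question \ref{question} for tori. We do not treat abelian varieties.

\subsection{A counterexample}

The answer is negative already over $\QQ(t)$.

\begin{theorem}\label{example}
Set $K:=\QQ(t)$ and $L:=K(\sqrt t,\sqrt{1-t},\sqrt{4-t})$. Let $T$ be the norm one torus of $L/K$, so that $H^1(K,T)=K^\times/\N_{L/K}(L^\times)$. Then $a\mapsto a^4$ induces a homomorphism
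$$\QQ^\times/\QQ^{\times 2}\to \sha^1_{\mathbb{P}^1}(T)$$
with finite kernel and finite cokernel. In particular, $\sha^1_{\mathbb{P}^1}(T)$ is infinite.
\end{theorem}

There are similar examples over every curve over every number field. They also give finite Galois modules with infinite $\sha^2_C$, and semisimple groups with infinitely many locally trivial torsors (see Corollary \ref{every curve}).

\subsection{A criterion for finiteness}

Our main result determines the splitting fields for which this can happen. Let $L/K$ be a finite Galois extension with group $G$, and let $l$ be the algebraic closure of $k$ in $L$. We count $(\ZZ/2)^2$ as a dihedral group.

\begin{theorem}\label{main}
Assume that $k$ is a number field. Consider the following conditions.
\begin{itemize}
\item[(a)] Every subgroup of $G$ of prime power order whose image in $\Gal(l/k)$ is cyclic is itself cyclic or dihedral.
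\item[(b)] The group $\sha_U^1(T)$ is finite for every torus $T$ over $K$ which is split by $L$.
\end{itemize}
Then (a) implies (b). If either $l=k$ or $L/K$ is unramified over $U$, then (a) and (b) are equivalent.
\end{theorem}

When $l=k$, condition (a) says that every Sylow subgroup of $G$ is cyclic or dihedral. When $L=lK$, it is always satisfied, and we recover the theorem of Harari and Szamuely for constant tori.

Let us explain the proof. Let $P$ be a non-trivial finite $p$-group. We ask whether every $(\#P/p)$-th power is a norm in every $P$-extension of number fields. We compute the obstruction by lifting a projective representation of $P$ and taking its determinant (see Lemma \ref{det}), and find that the answer is positive unless $P$ is cyclic or dihedral. So such powers of constants are norms in every unramified fiber of a $P$-covering of curves. In general they are not norms at the generic point, as one sees by reducing the covering modulo primes of $k$. When $P$ is dihedral, the obstruction is a product of local signs, and we construct divisors on $C$ on which this product is $-1$.

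\begin{remark}
Two classical examples are close to this argument. Davenport, Lewis and Schinzel \cite{DLS} observed that all values of $t^2$ can be norms from a biquadratic field although $t^2$ is not identically a norm. The formula in Proposition \ref{dihedral} is known for biquadratic extensions from \cite[Exercise 5]{CF}. We also note that the groups with cyclic or dihedral Sylow subgroups appear in the work of Endo and Miyata \cite{EM} on integral representations.
\end{remark}

\subsection{Other ground fields}

Lastly, we show that counterexamples exist only over number fields.

\begin{theorem}\label{higher}
Assume that $k$ has positive transcendence degree over $\QQ$. Then $\sha_U^1(T)$ is finite for every torus $T$ over $K$ and every $U$.
\end{theorem}

Combining this with Corollary \ref{every curve}, we see that, for any given $k$, $C$ and $U$, {\it Question \ref{question} has a positive answer for all tori if and only if $k$ is not a number field}.

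\subsection{Notation}

For a finite group $P$, we write $I_P$ for the augmentation ideal of $\ZZ[P]$. For a $P$-module $A$, we write $\N_P$ for the norm map on $A$ and $\widehat H^i(P,A)$ for Tate cohomology. There is a functorial isomorphism
\begin{equation}\label{shift}
H^1(P,I_P\otimes A)\simeq \widehat H^0(P,A)=A^P/\N_P(A).
\end{equation}

A {\it $P$-Galois algebra} over a field $F$ is the coordinate ring $E$ of a $P$-torsor over $F$. It is a product of copies of a Galois extension of $F$ whose group is a subgroup $H$ of $P$. Every $\#H$-th power in $F^\times$ is then a norm from $E$.

Suppose that $F$ is a number field. We write $J_F$ for its id\`ele class group, and identify characters of finite order of $J_F$ with those of the absolute Galois group $G_F$. For a place $w$ of $F$, we write $P_w\subset H$ for a decomposition group and $\rec_w:F_w^\times\to P_w^{\rm ab}$ for the reciprocity map.

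A prime ideal of height one and its normalized valuation are denoted by the same symbol.

\section{Powers as norms}

In this section, $F$ is a number field and $P$ is a finite $p$-group.

\subsection{A determinant formula}

Let $E/F$ be a Galois extension with group $P$. We use three theorems of Tate. The first two are the isomorphisms
\begin{equation}\label{tate1}
\widehat H^{-1}(P,J_E)\simeq H_2(P,\ZZ)
\end{equation}
and
\begin{equation}\label{tate2}
\frac{\{b\in F^\times\mid \text{$b$ is everywhere locally a norm}\}}{\N_{E/F}(E^\times)}\simeq \coker\left(\bigoplus_w H_2(P_w,\ZZ)\to H_2(P,\ZZ)\right)
\end{equation}
(see \cite[Ch.~VII, \S 11]{CF}). The third says that every continuous homomorphism $G_F\to \PGL_d(\CC)$ lifts to a continuous homomorphism $G_F\to \GL_d(\CC)$ (see \cite[\S 6]{serre}).

\begin{lemma}\label{det}
Let $\overline\rho:P\to \PGL_d(\CC)$ be a homomorphism. Assume that, for every place $w$ of $F$, its restriction to $P_w$ lifts to a homomorphism $\pi_w:P_w\to \GL_d(\CC)$. Let $m$ be a positive multiple of $d$, and let $a\in F^\times$ be an element such that $a^m$ is everywhere locally a norm from $E$. We set
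$$\Delta(a):=\prod_w (\det\pi_w)(\rec_w(a))^{m/d}.$$
\begin{itemize}
\item[(i)] If $a^m\in \N_{E/F}(E^\times)$, then $\Delta(a)=1$.
\item[(ii)] The converse holds if $H_2(P,\ZZ)$ has order $p$ and $\overline \rho$ does not lift to a linear representation of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a lift $\rho:G_F\to\GL_d(\CC)$ of $\overline\rho$. The group $G_E$ acts under $\rho$ by a scalar character $\psi$, which is invariant under $P$. We regard $\psi$ as a character of $J_E$.

The restriction of $\rho$ to the decomposition group at $w$ is of the form $\chi_w\otimes\pi_w$ with a character $\chi_w$ of $F_w^\times$. So the component of $\psi$ at any place above $w$ is the composite of the local norm map with $\chi_w$. Take an id\`ele $z$ of $E$ with norm $a^m$. Since the component of $\det\rho$ at $w$ is $\chi_w^d\cdot\det\pi_w$, the reciprocity law for $\det\rho$ gives
$$\psi(z)=\prod_w\chi_w(a)^m=\Delta(a)^{-1}.$$
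Claim (i) follows by taking $z\in E^\times$.

We prove claim (ii). Let $J_E^1$ be the kernel of $\N_{E/F}:J_E\to J_F$. Suppose that $\psi$ is trivial on $J_E^1$. Since the norm map is open and its image has finite index, we then have $\psi=\chi\circ\N_{E/F}$ with a character $\chi$ of $J_F$ of finite order. So $\chi^{-1}\otimes\rho$ factors through $P$, contrary to the assumption.

Hence $\psi$ induces a non-trivial character of $J_E^1/I_PJ_E$. This group has order $p$ by \eqref{tate1}, so the character is injective. If $\Delta(a)=1$, it follows that the class of $z$ lies in $I_PJ_E$. Thus $z$ is the product of an element of $E^\times$ and an id\`ele of norm one. This proves (ii).
\end{proof}

\subsection{Groups which are neither cyclic nor dihedral}

\begin{proposition}\label{powers}
Assume that $P$ is neither cyclic nor dihedral. Let $E$ be a $P$-Galois algebra over $F$. Then $a^{\#P/p}$ is a norm from $E$ for every $a\in F^\times$.
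\end{proposition}

\begin{proof}
If $E$ is not a field, then the degree of its factors divides $\#P/p$ and the claim is clear. So we assume that $E$ is a field. Since $P$ is not cyclic, its exponent divides $\#P/p$. By local class field theory, $a^{\#P/p}$ is everywhere locally a norm. By \eqref{tate2}, the claim therefore holds if $P_w=P$ for some $w$, or if $H_2(P,\ZZ)=0$.

We first treat three abelian groups, for which $H_2(P,\ZZ)=\bigwedge^2P$. We may assume that $P_w\neq P$ for every $w$.

Suppose that $P=(\ZZ/2)^3$. Then $a^2$ is already everywhere locally a norm. Since the group \eqref{tate2} is killed by $2$, we see that $a^4$ is a norm.

Suppose that $P=(\ZZ/p)^2$ with $p$ odd. Let $X\in\GL_p(\CC)$ be the cyclic permutation matrix and $Y:={\rm diag}(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta$ is a primitive $p$-th root of unity. Their commutator is a non-trivial scalar, so they define a homomorphism $\overline\rho:P\to\PGL_p(\CC)$ which has no linear lift. Since $p$ is odd, each $X^iY^j$ has determinant one and order dividing $p$. So we can take every $\pi_w$ with values in $\SL_p(\CC)$. The claim follows from Lemma \ref{det}(ii) with $m=d=p$.

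Suppose that $P=\ZZ/4\times\ZZ/2$. Let $\overline\rho$ be the composite of $P\to P/2P$ with an embedding $(\ZZ/2)^2\hookrightarrow\PGL_2(\CC)$. Lifts of the images of two generators anticommute, so $\overline\rho$ has no linear lift. A proper subgroup of $P$ has image of order at most two in $P/2P$, so we can take every $\pi_w$ with $(\det\pi_w)^2=1$. The claim follows from Lemma \ref{det}(ii) with $m=4$ and $d=2$.

We now consider the general case. Let $P'$ be a non-trivial quotient of $P$ and $E'$ the corresponding subfield. If $a^{\#P'/p}=\N_{E'/F}(z)$, then $a^{\#P/p}=\N_{E/F}(z)$. So the claim holds whenever $P$ has one of the three groups above as a quotient. Since $P^{\rm ab}$ is not cyclic, the only remaining case is $P^{\rm ab}\simeq(\ZZ/2)^2$. By Taussky's theorem \cite[Satz III.11.9]{huppert}, such a $2$-group is dihedral, semidihedral or generalized quaternion. The first possibility is excluded, and in the other two cases the Schur multiplier $H_2(P,\ZZ)$ vanishes (see \cite[Ch.~2]{karp}).
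\end{proof}

\subsection{Dihedral groups}\label{sec dihedral}

Let $P$ be dihedral of order $2m$, where $m\geq 2$ is a power of $2$. We define a class function $\varepsilon:P\to\{\pm1\}$ by
$$\varepsilon(g):=\begin{cases}-1&\text{if $g$ has order $m$},\\ 1&\text{otherwise}.\end{cases}$$
If $\theta$ is a faithful character of a cyclic subgroup of $P$, then $\varepsilon=\theta^{m/2}$ on this subgroup. In particular, we have $\varepsilon(g^j)=\varepsilon(g)^j$ for every integer $j$.

Let $g_1$ and $g_2$ be reflections which generate $P$, and set $g_3:=(g_1g_2)^{-1}$. Both for $m=2$ and for $m\geq4$, we have
\begin{equation}\label{three}
g_1g_2g_3=1\quad\text{and}\quad\varepsilon(g_1)\varepsilon(g_2)\varepsilon(g_3)=-1.
\end{equation}

\begin{proposition}\label{dihedral}
Let $E$ be a $P$-Galois algebra over $F$ all of whose decomposition groups are cyclic. If $a\in F^\times$ and $a^m$ is a norm from $E$, then we have
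$$\prod_w\varepsilon(\rec_w(a))=1.$$
\end{proposition}

\begin{proof}
Suppose that $E$ is a field. Take an embedding $\overline\rho:P\hookrightarrow\PGL_2(\CC)$. Its restriction to $P_w$ has a lift isomorphic to $1\oplus\theta_w$ with a faithful character $\theta_w$. So the formula follows from Lemma \ref{det}(i).

Otherwise, the group $H$ of a factor of $E$ has order at most $m$. So $H$ is either cyclic or has no element of order $m$. In both cases $\varepsilon$ restricts to a character of $H$, and the formula is the reciprocity law.
\end{proof}

\section{Infinite Tate-Shafarevich groups}

\subsection{Fibers and models}\label{models}

Let $k$, $C$, $L/K$, $G$ and $l$ be as in the introduction. Let $\pi:D\to C$ be the normalization of $C$ in $L$.

Let $c$ be a closed point of $C$ over which $\pi$ is \'etale. We write $E_c$ for the coordinate ring of $\pi^{-1}(c)$. This is a $G$-Galois algebra over $k(c)$, and it contains $l$. A uniformizer $\varpi$ at $c$ gives a $G$-equivariant identification
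\begin{equation}\label{laurent}
L\otimes_KK_c=E_c((\varpi)).
\end{equation}
Taking the leading coefficient in each factor, we obtain a $G$-equivariant retraction of the inclusion $E_c^\times\subset E_c((\varpi))^\times$.

Let $U_0\subset C$ be a non-empty affine open subset over which $\pi$ is \'etale. By spreading out, we can choose the following data:
\begin{itemize}
\item a regular finitely generated $\ZZ$-algebra $R$ with fraction field $k$, whose integral closure $R'$ in $l$ is finite \'etale over $R$;
\item a smooth model $\cU$ of $U_0$ over $R$;
\item a $G$-torsor $\cV\to\cU$ extending $\pi^{-1}(U_0)\to U_0$, such that the fibers of $\cV$ over $R'$ are non-empty and geometrically connected.
\end{itemize}

For a height one prime $u$ of $R'$, let $G_u\subset G$ be its stabilizer. The generic point of the fiber $\cV_u$ defines a $G_u$-invariant valuation $L^\times\to\ZZ$ extending $u$. So, for a subgroup $P\subset G_u$, we have
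\begin{equation}\label{gauss}
u(b)\equiv0\pmod{\#P}\quad\text{for every }b\in l^\times\cap\N_P(L^\times).
\end{equation}

\subsection{Construction of locally trivial torsors}

In the rest of this section, $k$ is a number field. The following result proves the implication (b) $\Rightarrow$ (a) in Theorem \ref{main}.

\begin{theorem}\label{infinite}
Assume that either $l=k$ or $L/K$ is unramified over $U$. Let $P\subset G$ be a $p$-subgroup which is neither cyclic nor dihedral and has cyclic image in $\Gal(l/k)$. Let $T$ be the Weil restriction to $K$ of the norm one torus of $L/L^P$. Then $T$ is split by $L$ and $\sha^1_U(T)$ is infinite.
\end{theorem}

\begin{proof}
The first claim is clear. By Shapiro's lemma, we may replace $K$ by $L^P$, $k$ by $l^P$, and $U$ by its inverse image. So we assume that $G=P$, and we set $n:=\#P/p$. Then $\sha^1_U(T)$ consists of the classes in $K^\times/\N_{L/K}(L^\times)$ which are norms from $L\otimes_KK_c$ for every $c\in U$.

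By Proposition \ref{powers} and \eqref{laurent}, the element $a^n$ is such a norm for every $a\in k^\times$ and every $c$ over which $\pi$ is \'etale.

We shall find a subgroup $A\subset k^\times$ with the following properties.
\begin{itemize}
\item[(1)] For every $a\in A$, the class of $a^n$ lies in $\sha^1_U(T)$.
\item[(2)] There are infinitely many primes $u$ of $l$ with $G_u=P$ and $u(A)=\ZZ$.
\end{itemize}

If $L/K$ is unramified over $U$, then we take $A:=k^\times$. Property (2) holds by the Chebotarev density theorem, since $l/k$ is cyclic.

Suppose that $l=k$. Take a finite Galois extension $k'/k$ over which all ramification points of $\pi$ are rational. At a branch point of $Lk'/Kk'$, the decomposition group is then equal to the inertia group. It is therefore cyclic, and its order divides $n$. Hence, for $a'\in k'^\times$, the element $a'^n$ is a local norm for $Lk'/Kk'$ at every closed point of $C_{k'}$. By transitivity of norms, $A:=\N_{k'/k}(k'^\times)$ satisfies (1). The primes which split completely in $k'$ give (2).

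Suppose that the classes in (1) form a finite group, represented by $a_1^n,\ldots,a_r^n$ with $a_i\in A$. Take a prime $u$ of $R'$ as in (2) with $u(a_i)=0$ for all $i$, and take $a\in A$ with $u(a)=1$. Then $(a/a_i)^n$ is a norm from $L$ for some $i$, and its valuation at $u$ is $\#P/p$. This contradicts \eqref{gauss}.
\end{proof}

\subsection{Examples}\label{sec ex}

We first consider the extension in Theorem \ref{example}. Its branch points are $0$, $1$, $4$ and $\infty$. The elements
$$1-t,\quad t,\quad t,\quad (1-t)(4-t)$$
are squares in the respective completions. So the local degree at each branch point divides $4$, and every fourth power is a local norm there. At the other closed points, $a^4$ is a local norm for every $a\in\QQ^\times$ by Proposition \ref{powers}. Since eighth powers are norms from $L$, the homomorphism in Theorem \ref{example} is well-defined.

If $a^4$ is a norm from $L$, then \eqref{gauss} shows that $a$ has even valuation outside a fixed finite set of primes. So the kernel is finite. The cokernel is treated in \S \ref{sec end}.

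\begin{corollary}\label{every curve}
Let $C$ be any smooth projective geometrically connected curve over a number field. Then the following objects exist over its function field $K$:
\begin{itemize}
\item[(i)] a torus $T$ of dimension seven such that $\sha^1_C(T)$ is infinite;
\item[(ii)] a finite Galois module $\mu$ such that $\sha^2_C(\mu)$ is infinite;
\item[(iii)] a connected semisimple group $\cH$ such that $H^1(K,\cH)\to\prod_{c\in C}H^1(K_c,\cH)$ has infinite kernel.
\end{itemize}
\end{corollary}

\begin{proof}
Take distinct closed points $c_1,c_2,c_3$ and functions $f_1,f_2,f_3\in K^\times$ such that $f_i$ has order $\delta_{ij}$ at $c_j$. For $L:=K(\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})$, we have $G=(\ZZ/2)^3$ and $l=k$. By Theorem \ref{infinite}, the norm one torus $T$ of $L/K$ satisfies (i).

Let $\mu$ be the kernel of the norm map $\Res_{L/K}\mu_8\to\mu_8$. For any field $F\supset K$, the kernel of the connecting map
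$$\delta:F^\times/F^{\times8}=H^1(F,\mu_8)\to H^2(F,\mu)$$
consists of the classes of norms from $L\otimes_KF$. So $\delta$ induces an injection $H^1(F,T)\hookrightarrow H^2(F,\mu)$ which is functorial in $F$. This proves (ii).

We set $\cH:=(\Res_{L/K}\SL_8)/\mu$. Its center is $\mu_8$, and $\delta$ factors as
$$H^1(F,\mu_8)\to H^1(F,\cH)\to H^2(F,\mu).$$
The second map has trivial kernel, since $H^1(F,\Res_{L/K}\SL_8)$ is trivial. Hence representatives in $K^\times$ of the elements of $\sha_C^1(T)$ give distinct classes in $H^1(K,\cH)$ which are trivial over every $K_c$. This proves (iii).
\end{proof}

\section{Finiteness theorems}

In this section, we prove Theorem \ref{higher} and the implication (a) $\Rightarrow$ (b) in Theorem \ref{main}. Shrinking $U$ only enlarges $\sha^1_U(T)$. So we assume that $U=U_0$, and we use the notation in \S \ref{models}.

\subsection{Reduction to constants}

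In this subsection, $k$ is any finitely generated field over $\QQ$. Let $T$ be a torus split by $L$ and $M$ its cocharacter lattice. By Hilbert's Theorem 90 and Shapiro's lemma, we have
$$H^1(K,T)=H^1(G,M\otimes L^\times)\quad\text{and}\quad H^1(K_c,T)=H^1(G,M\otimes(L\otimes_KK_c)^\times).$$

\begin{definition}
We set
$$\cS(M):=\ker\left(H^1(G,M\otimes l^\times)\to\prod_{c\in U}H^1(G,M\otimes E_c^\times)\right).$$
For a height one prime $u$ of $R'$, we define
$$\partial_u:H^1(G,M\otimes l^\times)\to H^1(G_u,M)$$
to be the map induced by restriction to $G_u$ and the valuation $u:l^\times\to\ZZ$.
\end{definition}

The next lemma uses standard finite generation theorems, in the same spirit as \cite{HS} and \cite{RR}.

\begin{lemma}\label{constants}\
\begin{itemize}
\item[(i)] The image of $\cS(M)$ in $H^1(K,T)$ is a subgroup of finite index in $\sha^1_U(T)$.
\item[(ii)] If $\partial_u(\cS(M))=0$ for all but finitely many $u$, then $\sha^1_U(T)$ is finite.
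\end{itemize}
\end{lemma}

\begin{proof}
Let $0\to A_0\to A_1\to A_2\to A_3\to0$ be an exact sequence of $G$-modules with $A_3$ finitely generated. It remains exact after tensoring with $M$, and $\widehat H^0(G,M\otimes A_3)$ is finite. So the image of $H^1(G,M\otimes A_0)$ has finite index in the kernel of $H^1(G,M\otimes A_1)\to H^1(G,M\otimes A_2)$.

We first apply this observation to
$$0\to l^\times\to L^\times\to\Div(D)\to\Pic(D)\to0.$$
The last group is finitely generated by the Mordell-Weil-N\'eron theorem \cite[Ch.~6]{lang}. The group $H^1(G,M\otimes\Div(D))$ is a direct sum of finite groups indexed by the closed points of $C$, and the image of an element of $\sha_U^1(T)$ has trivial component at every $c\in U$. Hence a subgroup of finite index in $\sha_U^1(T)$ comes from $H^1(G,M\otimes l^\times)$. By the retraction in \S \ref{models}, the inverse image of $\sha^1_U(T)$ in the latter group is $\cS(M)$. This proves (i).

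Next, we apply the observation to
$$0\to R'^\times\to l^\times\to\Div(R')\to\Pic(R')\to0.$$
Both $R'^\times$ and $\Pic(R')$ are finitely generated (see \cite[Ch.~2, \S 7]{lang}). So the map
$$(\partial_u)_u:H^1(G,M\otimes l^\times)\to\bigoplus_uH^1(G_u,M)$$
has finite kernel, where $u$ runs over representatives of the $G$-orbits. Each summand is finite. Hence the assumption in (ii) implies that $\cS(M)$ is finite, and we conclude by (i).
\end{proof}

\subsection{Proof of Theorem \ref{higher}}

Let $u$ be a height one prime of $R'$ and $v$ the prime of $R$ below it. By Lemma \ref{constants}(ii), it suffices to show that $\partial_u(\cS(M))=0$.

Since $\dim R\geq2$, the residue field $\kappa(v)$ is an infinite finitely generated field. It is therefore Hilbertian (see \cite[Ch.~9]{lang}). The map $\cV_u\to\cU_v$ is a connected $G_u$-torsor over a smooth curve. Choose an \'etale map from a dense open subset of $\cU_v$ to the affine line. By Hilbert's irreducibility theorem, we find a closed point $x\in\cU_v$, separable over $\kappa(v)$, whose fiber in $\cV_u$ is connected.

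Let $\cO$ be the unramified extension of the henselization of $R_v$ with residue field $\kappa(x)$, and let $F$ be its fraction field. By smoothness, $x$ lifts to a point of $\cU(\cO)$. Since $F$ is algebraic over $k$, the resulting $F$-valued point lies over a closed point $c\in U$.

The algebra $E_c\otimes_{k(c)}F$ has a $G_u$-stable factor, corresponding to the fiber of $\cV_u$ over $x$. This factor is an unramified field extension of $F$, and its normalized valuation restricts to $u$ on $l$. So $u:l^\times\to\ZZ$ extends to a $G_u$-invariant homomorphism $E_c^\times\to\ZZ$. Hence $\partial_u$ factors through $H^1(G,M\otimes E_c^\times)$, and it vanishes on $\cS(M)$. \qed

\subsection{Divisors with prescribed reduction}\label{sec div}

From now on, $k$ is a number field. In this subsection, we assume that $\pi:D\to C$ is \'etale everywhere.

Take a finite set $S$ of places of $k$, containing the infinite places and those which ramify in $l$, with the following properties. The covering $\pi$ extends to a $G$-torsor $\cD\to\cC$ of smooth projective curves over $\cO_{k,S}$, and the fibers of $\cD$ over $\cO_{l,S}$ are geometrically connected. For every closed point $c$, the algebra $E_c/k(c)$ is then unramified outside $S$.

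We say that $v\notin S$ is {\it inert} if there is only one prime of $l$ above it. In this case $\cD_v$ is connected. By the Chebotarev density theorem, every conjugacy class of $G$ is then the Frobenius class $\Fr_x$ of infinitely many closed points $x\in\cC_v$.

Let $Z$ be a reduced effective divisor on $C$. By a {\it place of $Z$} we mean a place of $k(c)$ for some $c\in Z$. A place $w$ of $Z$ above $v\notin S$ has a reduction $x(w)\in\cC_v$. Let $e_w$ be its ramification index over $v$, and set $f_w:=[\kappa(w):\kappa(x(w))]$. Then the Frobenius class of $w$ in $E_c/k(c)$ is $\Fr_{x(w)}^{f_w}$, and the specialization of $Z$ to $\cC_v$ is
$$Z_v=\sum_{w\mid v}e_wf_w\cdot x(w).$$

\begin{lemma}\label{divisor}
Let $v$ be an inert prime and $\Sigma$ a finite set of places of $k$ with $v\notin\Sigma$. Let $x_1,\ldots,x_r$ be closed points of $\cC_v$ such that $\Fr_{x_1}\cdots\Fr_{x_r}=1$ in $G^{\rm ab}$. Then there is a reduced effective divisor $Z$, supported in $U$, with the following properties.
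\begin{itemize}
\item[(i)] For every $c\in Z$, the algebra $E_c/k(c)$ splits completely at all places above $\Sigma$.
\item[(ii)] The multiplicity of each closed point $x\in\cC_v$ in $Z_v-(x_1+\cdots+x_r)$ is divisible by the order of $\Fr_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cD_v\to\cC_v$ is a connected \'etale Galois covering, the reciprocity isomorphism for the function field of $\cC_v$ reads
$$\Pic(\cC_v)/\pi_\ast\Pic(\cD_v)\simeq G^{\rm ab}.$$
So $x_1+\cdots+x_r$ is linearly equivalent to $\pi_\ast Y_0$ for some divisor $Y_0$ on $\cD_v$.

Let $\cM$ be a sufficiently high power of an ample line bundle on $\cD$, and let $\cL$ be its norm to $\cC$. Then $\cM|_{\cD_v}(-Y_0)$ has a non-zero section, whose divisor we denote by $Y$. Hence $\cL|_{\cC_v}$ has a section $\overline s$ with
$$\dv(\overline s)=x_1+\cdots+x_r+\pi_\ast Y.$$
Since $H^1(\cC_v,\cL)=0$, we can lift $\overline s$ to a section $s_v$ over the ring of integers of $k_v$.

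We may assume that $\cM$ and $\cL$ are very ample on the generic fibers. The pairs $\{y,\sigma y\}$, with $y\in D(\overline k)$ and $1\neq\sigma\in G$, form a one-dimensional family, and each pair imposes two independent conditions on the sections of $\cM$. So the divisor of a general section $t\in H^0(D,\cM)$ is reduced and contains no such pair. Let $s_0\in H^0(C,\cL)$ be the norm of $t$. Then $\pi$ maps $\dv(t)$ isomorphically onto $\dv(s_0)$. In particular, $\dv(s_0)$ is reduced and $\pi$ has a section over it.

Let $\Omega$ be the open subset of the affine space $H^0(C,\cL)$ on which $\dv(s)$ is reduced. The pairs consisting of $s\in\Omega$ and a section of $\pi$ over $\dv(s)$ form a finite \'etale $\Omega$-scheme, namely a Weil restriction along the universal divisor. It has a $k$-point above $s_0$. By the inverse function theorem, for each $v'\in\Sigma$ it has a $k_{v'}$-point above every $s$ which is $v'$-adically close to $s_0$.

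By weak approximation, we can choose $s\in\Omega(k)$ which is close to $s_v$ at $v$, is close to $s_0$ at the places in $\Sigma$, and has no zero outside $U$. Then $Z:=\dv(s)$ satisfies (i), and we have $Z_v=\dv(\overline s)$. Property (ii) follows, since the residue degree of every point of $\cD_v$ above $x$ is the order of $\Fr_x$.
\end{proof}

\subsection{Constants which are norms in every fiber}

We allow ramification outside $U$ again. For a subgroup $P\subset G$, we set
$$B_P:=\{b\in(l^P)^\times\mid b\in\N_P(E_c^\times)\text{ for every }c\in U\}.$$
This group contains $\N_P(l^\times)$. For $Q\subset P$, the map $\N_P$ takes values in the image of $\N_Q$, so we have $B_P\subset B_Q$.

\begin{proposition}\label{key}
Let $P\subset G$ be a cyclic or dihedral $p$-subgroup. Then, for all but finitely many primes $u$ of $l$, we have
$$u(B_P)\subset\#(P\cap G_u)\cdot\ZZ.$$
\end{proposition}

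\begin{proof}
We argue by induction on $\#P$, for all $k$, $C$, $L$ and $U$ at once. The case $P=1$ is trivial. Replacing $K$ by $L^P$ and $k$ by $l^P$, we may assume that $G=P$.

We first reduce to the setting of \S \ref{sec div}. Take $f\in K^\times$ with a simple zero at each branch point of $\pi$ and at one further closed point. Set $K':=K(f^{1/\#P})$. By the ramification at the further point, $K'$ is linearly disjoint from $L\overline k$ over $K$. So $LK'/K'$ has group $P$ and field of constants $l$. It is unramified everywhere by Abhyankar's lemma. Passing to this extension and to the inverse image of $U$ can only enlarge $B_P$. Thus we may assume that $\pi$ is \'etale.

We enlarge $S$ so that $\cO_{k,S}$ and $\cO_{l,S}$ are principal ideal domains. By the induction hypothesis and the inclusions $B_P\subset B_{G_u}$, we may also assume that
\begin{equation}\label{noninert}
u(B_P)\subset\#G_u\cdot\ZZ\quad\text{for every $u$ outside $S$ with $G_u\neq P$}.
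\end{equation}
It remains to consider the inert primes.

Let $v$ be inert, and let $b\in B_P$ and $1\neq g\in P$. We claim that the order of $g$ divides $v(b)$. Apply Lemma \ref{divisor} to distinct points $x_1$ and $x_2$ whose Frobenius classes contain $g$ and $g^{-1}$. The multiplicity of $x_1$ in $Z_v$ is prime to $p$. So there is a place $w\mid v$ of $Z$ such that $x(w)=x_1$ and $p\nmid e_wf_w$. The local extension at $w$ is unramified, and its degree is the order of $g$. Since $b$ is a norm from it and $w(b)=e_wv(b)$, the claim follows. This completes the proof when $P$ is cyclic.

Suppose that $P$ is dihedral of order $2m$. The claim shows that $v(B_P)\subset m\ZZ$ for every inert $v$. We set
$$B':=B_P\cap\left(k^{\times m}\cdot\N_P(l^\times)\right).$$
If $z$ generates a prime $u$ of $\cO_{l,S}$ above $v$, then the divisor of $\N_P(z)$ in $\cO_{k,S}$ is $\#G_u\cdot v$. Together with \eqref{noninert}, this gives
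$$B_P\subset\cO_{k,S}^\times\cdot k^{\times m}\cdot\N_P(l^\times).$$
Hence $B'$ has finite index in $B_P$. Representatives of $B_P/B'$ are units at almost all primes. So it suffices to prove that $v(B')\subset2m\ZZ$ for every inert $v$.

Suppose that this fails for $v$ and for $a^m\N_P(z)\in B'$. We have $\N_P(z)\in B_P$, and its valuation at $v$ is divisible by $2m$. It follows that $a^m\in B_P$ and that $v(a)$ is odd.

Let $g_1,g_2,g_3$ be as in \eqref{three}, and take closed points $x_i\in\cC_v$ with $g_i\in\Fr_{x_i}$. Let $\Sigma$ be the union of $S$ and the set of primes $v'\neq v$ with $v'(a)\neq0$. Let $Z$ be a divisor given by Lemma \ref{divisor}.

For $c\in Z$, the algebra $E_c/k(c)$ is split above $\Sigma$ and unramified elsewhere. So all its decomposition groups are cyclic, and $\rec_w(a)=1$ unless $w\mid v$. We apply Proposition \ref{dihedral} to each $c\in Z$ and multiply the resulting equalities. We obtain
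$$1=\prod_{w\mid v}\varepsilon(\Fr_{x(w)})^{e_wf_wv(a)}=\left(\varepsilon(g_1)\varepsilon(g_2)\varepsilon(g_3)\right)^{v(a)}=-1,$$
where the second equality follows from Lemma \ref{divisor}(ii) and the relation $\varepsilon(g^j)=\varepsilon(g)^j$. This contradiction completes the proof.
\end{proof}

\subsection{Completion of the proofs}\label{sec end}

We need one more algebraic fact, which reduces a general torus to norm one tori.

\begin{lemma}\label{detect}
Let $P$ be a finite group, $M$ a $P$-lattice and $0\neq\xi\in H^1(P,M)$. Then there is a $P$-homomorphism $\varphi:M\to I_P$ such that $\varphi_\ast\xi\neq0$ in $H^1(P,I_P)\simeq\ZZ/\#P$.
\end{lemma}

\begin{proof}
We set $M^\ast:=\Hom(M,\ZZ)$. The cup product
$$\widehat H^{-1}(P,M^\ast)\times H^1(P,M)\to\widehat H^0(P,\ZZ)$$
is a perfect pairing (see \cite[Ch.~VI, \S 7]{brown}). The augmentation sequence gives isomorphisms
$$\widehat H^{-1}(P,M^\ast)\simeq\widehat H^0(P,\Hom(M,I_P))\quad\text{and}\quad\widehat H^0(P,\ZZ)\simeq H^1(P,I_P).$$
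Under these, the pairing becomes $(\varphi,\xi)\mapsto\varphi_\ast\xi$ up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{infinite}, we only have to show that (a) implies (b).

Let $u$ be a non-zero prime of $R'$ at which the conclusion of Proposition \ref{key} holds for every cyclic or dihedral subgroup of $G$ of prime power order. This excludes only finitely many $u$. By Lemma \ref{constants}(ii), it suffices to show that $\partial_u\alpha=0$ for every $\alpha\in\cS(M)$.

Suppose that $\partial_u\alpha\neq0$. Then its restriction $\xi$ to some Sylow subgroup $P$ of $G_u$ is non-zero. Since $u$ is unramified in $l/k$, the image of $P$ in $\Gal(l/k)$ is cyclic. So $P$ is cyclic or dihedral by (a).

Take $\varphi:M\to I_P$ as in Lemma \ref{detect}. By \eqref{shift}, the image of $\alpha$ in $H^1(P,I_P\otimes l^\times)$ is represented by an element $b\in(l^P)^\times$. Since $\alpha$ vanishes in $H^1(G,M\otimes E_c^\times)$ for every $c\in U$, the functoriality of \eqref{shift} shows that $b\in B_P$. It also shows that $u(b)$ represents $\varphi_\ast\xi\neq0$ in $\ZZ/\#P$. This contradicts the choice of $u$.
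\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By \S \ref{sec ex}, only the finiteness of the cokernel remains. We have $M=I_G$ and $l=\QQ$. By Lemma \ref{constants}(i) and \eqref{shift}, the classes of elements of $B_G$ form a subgroup of finite index in $\sha^1_U(T)$. Apply Proposition \ref{key} to a subgroup $P\simeq(\ZZ/2)^2$ of $G$. We see that
$$B_G\subset B_P\subset\ZZ[1/n]^\times\cdot\QQ^{\times4}$$
for some positive integer $n$. So the classes of fourth powers have finite index in $\sha^1_U(T)$, and hence in $\sha^1_{\mathbb{P}^1}(T)$.
\end{proof}

\end{document}
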